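\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mb}{\mathbf}
\newcommand{\vp}{\varphi}
\newcommand{\czf}{\mathsf{CZF}}
\newcommand{\izf}{\mathsf{IZF}}
\newcommand{\rea}{\mathsf{REA}}
\newcommand{\markov}{\mathsf{MP}}
\newcommand{\ac}{\mathsf{AC}_\omega}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\rdc}{\mathsf{RDC}}
\newcommand{\pax}{\mathsf{PAx}}
\newcommand{\fo}{\Vdash}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\inn}{\mathbf{in}}
\newcommand{\out}{\mathbf{out}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\Bi}{\mathrm{B}}
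\newcommand{\TC}{\mathrm{TC}}
\newcommand{\ax}[1]{\smallskip\noindent\textbf{#1.}}

\title[A short proof of the choice and independence of premise rules]{A short proof of the choice and independence of premise rules for intuitionistic set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 03F03; Secondary: 03F25, 03F50, 03F55}

\begin{abstract}
A theorem of Frittaion, Nemoto and Rathjen states that $\czf$, $\izf$ and many of their extensions admit rules of choice, independence of premise and explicit definability for objects of finite type. We give a short, self-contained proof. Finite types are handled by applying the soundness of realizability with truth to an elementary lemma on double negation, so that no function space has to be computed in the model. The underlying combinatory algebra is given by its evaluation rules. Its application is a set in $\czf$ because computation trees are required to be unique rather than well-founded.
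\end{abstract}

\maketitle

\section{Introduction}

An intuitionistic theory is often closed under a rule whose corresponding implication it cannot prove. Finite type arithmetic $\mathsf{HA}^\omega$ is the standard example. Modified realizability with truth shows that it admits the rules of choice and of independence of premise, and that its existential theorems have definable witnesses (see \cite{T98}). Continuing work of Nemoto and Rathjen \cite{NR19}, Frittaion, Nemoto and Rathjen \cite[Theorem 1.3]{FNR} obtained the following counterpart for constructive Zermelo-Fraenkel set theory $\czf$ and its extensions.

\begin{theorem}\label{main}
Let $T$ be $\czf$ together with any selection from Full Separation, Powerset, $\rea$, $\markov$, $\ac$, $\dc$, $\rdc$ and $\pax$, and let $\sigma,\tau$ be finite types.
\begin{itemize}
\item[(i)] If $T\vdash\forall x^\sigma\,\exists y^\tau\,\vp(x,y)$, then $T\vdash\exists f^{\sigma\tau}\,\forall x^\sigma\,\vp(x,f(x))$.
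\item[(ii)] If $T\vdash\forall x\,(\neg\psi(x)\to\exists y^\sigma\,\vp(x,y))$, then
\[T\vdash\exists y\,\forall x\,(\neg\psi(x)\to y\in F_\sigma\land\vp(x,y)).\]
\item[(iii)] If $T\vdash\forall x\,(\forall z\,\theta(x,z)\to\exists y^\sigma\,\vp(x,y))$ and $T\vdash\forall x\,\forall z\,(\theta(x,z)\lor\neg\theta(x,z))$, then
\[T\vdash\exists y^\sigma\,\forall x\,(\forall z\,\theta(x,z)\to\vp(x,y)).\]
\item[(iv)] If $T\vdash\exists y^\sigma\,\vp(y)$, then $T\vdash\exists!y^\sigma\,(\delta(y)\land\vp(y))$ for some formula $\delta(y)$.
\end{itemize}
\end{theorem}

Here $F_\sigma$ is the set of objects of type $\sigma$. The theories covered include intuitionistic Zermelo-Fraenkel set theory $\izf$. The type restriction in (iv) cannot be dropped for $\izf$ \cite{FS85} or for $\czf$ \cite{S14}. The purpose of this paper is to give a simpler proof of Theorem \ref{main}.

\subsection{Generic realizability with truth}
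In generic realizability a realizer receives no information about the values of unbounded quantifiers. The idea is due to Kreisel and Troelstra \cite{KT70}. It was carried over to set theory by Friedman \cite{F73} and McCarty \cite{M86}, and to $\czf$ by Rathjen \cite{R06}, who also introduced the version with truth \cite{R05,R08}.

We keep the strategy of \cite{FNR}, which is to use this interpretation over a \emph{reflexive} partial combinatory algebra (pca). Such an algebra contains every functional of finite type and can recover a functional from any program that computes it. Two tasks then remain: to understand the finite types of the model, and to construct the algebra as a set in $\czf$.

\subsection{Comparison with other approaches}
For the first task, \cite{FNR} builds canonical names for all functionals and function spaces, shows that they are injective, and verifies with explicit realizers that they give the function spaces of the model. We omit all three steps. The theorem only requires a way to pass from an object $x$ of type $\sigma$ to a realizer of ``$x$ has type $\sigma$'' and back. The soundness theorem, applied to Lemma \ref{stable}, supplies the names and realizers for this (Section \ref{types}). The induction on types follows the pattern of normalization by evaluation \cite{BS91}.

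For the second task, \cite{FNR} uses sets of functionals annotated with arities, over a type structure enlarged by dependent products (see also Remark \ref{old}). We instead read the required equations as evaluation rules. One rule is infinitary, like Kleene's scheme S8 \cite{K59}, so in $\czf$ the usual inductive definition would on its face give only a class. Locally correct computation trees are familiar from higher type recursion, where one keeps the well-founded ones (see e.g.\ \cite[Section 4]{NS}). We keep those that are determined by their input. This condition is bounded, and such trees can be joined without choice (Section \ref{construction}).

Both proofs rest on a soundness theorem. For this, \cite{FNR} refers to the arguments given in \cite{R05,R08} for Kleene's first algebra. We prove it in Appendix \ref{app}. The verification is the standard one, shortened by treating truth as one extra realizer.

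Uftring \cite{U26} has recently shown that $\izf$ and $\czf$ with Full Separation admit the independence of premise rule without type restrictions, answering a question from \cite{FNR}. We do not use or reprove that result. The only earlier proof of the whole of Theorem \ref{main} known to us is the one in \cite{FNR}.

\section{Intuitionistic set theory}

We work in intuitionistic logic with $=$, $\in$ and a constant $\omega$. Bounded quantifiers are primitive, and $\neg\vp$ is $\vp\to\bot$. Write
\[\Bi(u\in x,v\in w)\,\vp\quad\text{for}\quad\forall u\in x\,\exists v\in w\,\vp\ \land\ \forall v\in w\,\exists u\in x\,\vp.\]
The theory $\czf$ consists of Extensionality, Pairing, Union, Set Induction, Bounded Separation and the following.
\begin{itemize}
\item Infinity: $x\in\omega$ iff $x$ is empty or $x=y\cup\{y\}$ for some $y\in\omega$.
\item Strong Collection: $\forall u\in x\,\exists v\,\vp\to\exists w\,\Bi(u\in x,v\in w)\,\vp$.
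\item Subset Collection:
\[\exists C\,\forall z\,(\forall u\in x\,\exists v\in y\,\vp(u,v,z)\to\exists w\in C\ \Bi(u\in x,v\in w)\,\vp(u,v,z)).\]
\end{itemize}
It proves Replacement and Exponentiation, provides transitive closures $\TC(x)$, and allows definitions by recursion on sets \cite{AR}. Adding Full Separation and Powerset gives $\izf$. The other principles in Theorem \ref{main} are recalled where they are verified, in Appendix \ref{app}.

\subsection{Finite types}
The finite types are generated from $o$ by forming $\sigma\tau$ from $\sigma$ and $\tau$. Put $F_o=\omega$, and let $F_{\sigma\tau}$ be the set of functions from $F_\sigma$ to $F_\tau$. Let $\F$ be the disjoint union of the $F_\sigma$. Thus every element of $\F$ is tagged with its type, although we do not display the tags.

\begin{notation}
We read $x\in F_\sigma$ as a formula whose only free variable is $x$. For $\sigma=o$ it is $x\in\omega$. We write $\forall x^\sigma\,\vp$ for $\forall x\,(x\in F_\sigma\to\vp)$ and $\exists x^\sigma\,\vp$ for $\exists x\,(x\in F_\sigma\land\vp)$.
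\end{notation}

\begin{lemma}\label{stable}
$\czf$ proves that for every $h$,
\[\neg\neg(h\in F_{\sigma\tau})\to\bigl(\forall u^\sigma\,\exists v^\tau\,\neg\neg(\pair{u,v}\in h)\to\exists g^{\sigma\tau}\,(h\in F_{\sigma\tau}\to g=h)\bigr).\]
\end{lemma}
\begin{proof}
For $v,v'\in F_\tau$, $\neg\neg(v=v')$ implies $v=v'$. This follows by induction on $\tau$, since equality of numbers is decidable and equality of functions is pointwise. Assume the two hypotheses and let
\[g=\{\pair{u,v}\in F_\sigma\times F_\tau\mid\neg\neg(\pair{u,v}\in h)\}.\]
If $\pair{u,v},\pair{u,v'}\in g$, the first hypothesis gives $\neg\neg(v=v')$, so $v=v'$. By the second, $g$ is total. Hence $g\in F_{\sigma\tau}$. If also $h\in F_{\sigma\tau}$, then $h\subseteq g$ and therefore $h=g$.
\end{proof}

\section{Partial combinatory algebras}

A \emph{pca} is a set $A$ with a partial binary operation, written $ab$ and associated to the left, and elements $\mb k,\mb s$ such that $\mb kab=a$, $\mb sab$ is defined, and $\mb sabc\simeq ac(bc)$. Here $\simeq$ means that if either side is defined, then both are and they agree. Any other assertion about a term includes the claim that it is defined.

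We use two standard consequences of these axioms \cite[VI.2]{B85}. For every term $t(x)$ there is a term $\lambda x.t$, defined for all values of its variables, with $(\lambda x.t)a\simeq t(a)$. For every term $t(g,x)$ there is an element $g$, given by a term in the parameters of $t$, with $ga\simeq t(g,a)$ for all $a$. The latter is the \emph{recursion theorem}.

\begin{theorem}[$\czf$]\label{pca}
There is a pca $A\supseteq\F$ with elements $\mb i_{\sigma\tau}$ such that the graph of application is a set and:
\begin{itemize}
\item[(A1)] $fx=f(x)$ for $f\in F_{\sigma\tau}$ and $x\in F_\sigma$;
\item[(A2)] if $f\in F_{\sigma\tau}$ and $ax=f(x)$ for all $x\in F_\sigma$, then $\mb i_{\sigma\tau}a=f$;
\item[(A3)] $0ab=a$, and $(n+1)ab=b$ for $n\in\omega$.
\end{itemize}
The set $A$, its application and the elements $\mb k,\mb s,\mb i_{\sigma\tau}$ are definable without parameters.
\end{theorem}

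Condition (A2) is the reflexivity condition of \cite{FNR}. We prove the theorem in Section \ref{construction} and fix this algebra from now on.

\begin{notation}
Put $[a,b]=\lambda z.zab$, $c_0=c\,0$ and $c_1=c\,1$. By (A3), $[a,b]_0=a$ and $[a,b]_1=b$. A \emph{closed term} is built by application from $\mb k$, $\mb s$, the $\mb i_{\sigma\tau}$, numerals, and the successor, predecessor and (curried) distance functions on $\omega$. For a closed term $\mb t$, the statement $\mb t=y$ is a formula whose only free variable is $y$.
\end{notation}

\section{Realizability with truth}

\subsection{The realizability structure}
Fix a definable object $*\notin A$, which will realize exactly the true formulas. Let $A^+=A\cup\{*\}$, and put $ab=[a,b]=*$ whenever $a$ or $b$ is $*$.

\begin{definition}
A \emph{name} is a set of pairs $\pair{a,u}$ in which $a\in A^+$ and $u$ is a name. The \emph{value} of a name $x$ is $x^\circ=\{u^\circ\mid\pair{a,u}\in x\}$.
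\end{definition}

Formally, the names are the fixed points of the idempotent operation defined recursively by $\nu(x)=\{\pair{a,\nu(u)}\mid\pair{a,u}\in x,\ a\in A^+\}$. In particular, the names belonging to a given set form a set.

Every set $x$ is the value of a name, namely $\check x=\{\pair{*,\check u}\mid u\in x\}$. The constant $\omega$ is interpreted by
\[\dot\omega=\{\pair{n,\dot n}\mid n\in\omega\},\qquad\text{where }\dot n=\{\pair{m,\dot m}\mid m<n\}.\]
These names have the values $\omega$ and $n$. For a sentence $\vp$ with names as parameters, let $\vp^\circ$ result from replacing the names by their values. We call $\vp$ \emph{true} if $\vp^\circ$ holds.

\subsection{Defining realizability}

\begin{definition}
Let $*\fo\vp$ mean $\vp^\circ$. For $a\in A$ we use the following clauses, in which $b$ ranges over $A^+$ and $u$ over names.
\begin{align*}
&a\fo\bot&&\text{never}\\
&a\fo x\in y&&\text{iff}\quad a\fo\exists u\in y\,(x=u)\\
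&a\fo x=y&&\text{iff}\quad a\fo\forall u\in x\,(u\in y)\land\forall u\in y\,(u\in x)\\
&a\fo\vp\land\psi&&\text{iff}\quad a_0\fo\vp\text{ and }a_1\fo\psi\\
&a\fo\vp\lor\psi&&\text{iff}\quad(a_0=0\text{ and }a_1\fo\vp)\text{ or }(a_0=1\text{ and }a_1\fo\psi)\\
&a\fo\vp\to\psi&&\text{iff}\quad ab\fo\psi\text{ whenever }b\fo\vp\\
&a\fo\forall u\in x\,\vp(u)&&\text{iff}\quad ab\fo\vp(u)\text{ whenever }\pair{b,u}\in x\\
&a\fo\exists u\in x\,\vp(u)&&\text{iff}\quad a_1\fo\vp(u)\text{ for some $u$ with }\pair{a_0,u}\in x\\
&a\fo\forall u\,\vp(u)&&\text{iff}\quad a\fo\vp(u)\text{ for all }u\\
&a\fo\exists u\,\vp(u)&&\text{iff}\quad a\fo\vp(u)\text{ for some }u
\end{align*}
\end{definition}

Once unfolded, the clause for $x=y$ refers only to realizers of $u=v$ and $v=u$, where $u$ occurs in $x$ and $v$ in $y$. So the sets $\{a\in A^+\mid a\fo x=y\}$ are defined by a double recursion. Each step is an instance of Bounded Separation, since application is a set. By Replacement and induction on formulas, the realizers of any bounded formula form a set.

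\begin{lemma}[$\czf$]\label{truth}
If $a\fo\vp$, then $\vp$ is true. If $\neg\vp$ is true, then $0\fo\neg\vp$.
\end{lemma}
\begin{proof}
We may assume $a\in A$. For equations use the induction just described. Let $a\fo x=y$ and $\pair{b,u}\in x$. Then $u^\circ\in y^\circ$, by definition if $b=*$ and by the induction hypothesis if $b\in A$. So $x^\circ\subseteq y^\circ$, and the converse is symmetric. Now use induction on $\vp$, taking $b=*$ for an implication and the names $\check x$ for an unbounded universal quantifier. The other cases are immediate. Finally, if $\neg\vp$ is true, then $\vp$ has no realizer, and $0\fo\neg\vp$ holds vacuously.
\end{proof}

We shall use the following observation without comment. \emph{To show that $a\in A$ realizes a true implication, or a true bounded universal statement, it suffices to consider arguments $b\in A$.}

\begin{theorem}[soundness]\label{sound}
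Let $T$ be as in Theorem \ref{main}. If $T$ proves a sentence $\vp$, then $T\vdash(\mb e\fo\vp)$ for some closed term $\mb e$.
\end{theorem}

The proof is in Appendix \ref{app}. It makes no use of reflexivity.

\section{Realizing finite types}\label{types}

\begin{theorem}\label{inout}
For all $\sigma,\tau$ there are closed terms $\inn_\sigma$, $\out_\sigma$ and $\ch_{\sigma,\tau}$ for which $\czf$ proves the following, where $a\in A$ and $\vp$ may have names as parameters.
\begin{itemize}
\item[(a)] Every $x\in F_\sigma$ is the value of a name $u$ with $\inn_\sigma x\fo u\in F_\sigma$.
\item[(b)] If $a\fo u\in F_\sigma$, then $\out_\sigma a=u^\circ$.
\item[(c)] If $a\fo\forall u^\sigma\,\exists v^\tau\,\vp(u,v)$, then $\ch_{\sigma,\tau}a$ is a function $f\in F_{\sigma\tau}$ such that $\forall x^\sigma\,\vp^\circ(x,f(x))$.
\end{itemize}
\end{theorem}
\begin{proof}
We first derive (c) from (a) for $\sigma$ and (b) for $\tau$. Given $a$, let
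\[b=\lambda x.\out_\tau\bigl((a(\inn_\sigma x))_0\bigr).\]
For $x\in F_\sigma$ take $u$ as in (a). There is a name $v$ with $a(\inn_\sigma x)\fo v\in F_\tau\land\vp(u,v)$. By (b) and Lemma \ref{truth}, $bx=v^\circ\in F_\tau$ and $\vp^\circ(x,bx)$. So $x\mapsto bx$ is a function $f$ of the required kind, and $\mb i_{\sigma\tau}b=f$ by (A2). Put $\ch_{\sigma,\tau}=\lambda a.\mb i_{\sigma\tau}b$.

We now prove (a) and (b) by induction on the type. For type $o$, let $\mb r\fo\forall x\,(x=x)$. Then $[n,\mb r]\fo\dot n\in\dot\omega$. Conversely, if $a\fo u\in\dot\omega$, then $a_0$ is a number $n$ with $a_1\fo u=\dot n$, so $u^\circ=n$. Put $\inn_o=\lambda n.[n,\mb r]$ and $\out_o=\lambda a.a_0$.

Assume (a) and (b) for $\sigma$ and $\tau$. Soundness gives
\[\mb d\fo\forall g^{\sigma\tau}\,\forall u^\sigma\,\exists v^\tau\,(\pair{u,v}\in g).\]
If $a\fo g\in F_{\sigma\tau}$, then $g^\circ\in F_{\sigma\tau}$. By (c), $\ch_{\sigma,\tau}(\mb da)$ is an element of $F_{\sigma\tau}$ included in $g^\circ$, hence equal to it. So $\out_{\sigma\tau}=\lambda a.\ch_{\sigma,\tau}(\mb da)$ satisfies (b).

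For (a), soundness gives a closed term $\mb e$ realizing the statement of Lemma \ref{stable}. Let $f\in F_{\sigma\tau}$ and take $h=\check f$. By Lemma \ref{truth}, $0\fo\neg\neg(h\in F_{\sigma\tau})$. Moreover,
\[c=\lambda a.[\inn_\tau(f(\out_\sigma a)),0]\quad\text{realizes}\quad\forall u^\sigma\,\exists v^\tau\,\neg\neg(\pair{u,v}\in h).\]
Indeed, this statement is true. If $a\in A$ realizes $u\in F_\sigma$, then $f(\out_\sigma a)=f(u^\circ)$ by (b) and (A1). By (a), $(ca)_0\fo v\in F_\tau$ for some name $v$ with value $f(u^\circ)$, and then $0\fo\neg\neg(\pair{u,v}\in h)$ by Lemma \ref{truth}.

It follows that there is a name $g$ with
\[\mb e0c\fo g\in F_{\sigma\tau}\land(h\in F_{\sigma\tau}\to g=h).\]
The second conjunct is then true, so $g^\circ=f$. Put $\inn_{\sigma\tau}=\lambda f.(\mb e0c)_0$.
\end{proof}

\section{Admissible rules}\label{rules}

We now prove Theorem \ref{main}. The formulas may have further free variables, which we include in the lists $\bm x$ and $\bm z$.

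\subsection{Choice}
\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose $T\vdash\forall\bm z\,\forall x^\sigma\,\exists y^\tau\,\vp(x,y,\bm z)$, and let $\mb e$ be the realizer given by soundness. Argue in $T$. For any $\bm z$ we have $\mb e\fo\forall x^\sigma\,\exists y^\tau\,\vp(x,y,\check{\bm z})$. By Theorem \ref{inout}(c), $\ch_{\sigma,\tau}\mb e$ is a choice function.
\end{proof}

\subsection{Uniformity and explicit definability}

\begin{lemma}\label{witness}
Suppose $T\vdash\forall\bm x\,(\neg\psi(\bm x)\to\exists y^\sigma\,\vp(\bm x,y))$. Then there is a formula $\delta(y)$, with only $y$ free, such that $T$ proves that $\{y\in F_\sigma\mid\delta(y)\}$ is a set with at most one element and that
\[\forall\bm x\,\bigl(\neg\psi(\bm x)\to\exists y^\sigma\,(\delta(y)\land\vp(\bm x,y))\bigr).\]
\end{lemma}
\begin{proof}
Let $\mb e$ realize the hypothesis, and let $\delta(y)$ be $\out_\sigma((\mb e0)_0)=y$. The first claim holds because application is a set and is single-valued. Now argue in $T$ and assume $\neg\psi(\bm x)$. Then $0\fo\neg\psi(\check{\bm x})$, so $\mb e0\fo v\in F_\sigma\land\vp(\check{\bm x},v)$ for some name $v$. Lemma \ref{truth} gives $v^\circ\in F_\sigma$ and $\vp(\bm x,v^\circ)$, and Theorem \ref{inout}(b) gives $\delta(v^\circ)$.
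\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Taking $\psi=\bot$ in Lemma \ref{witness} yields the stronger rule
\begin{equation}\label{uniform}
\text{if }T\vdash\forall\bm x\,\exists y^\sigma\,\vp(\bm x,y),\text{ then }T\vdash\exists!y^\sigma\,(\delta(y)\land\forall\bm x\,\vp(\bm x,y)).
\end{equation}
This also contains the uniformity rule for all finite types.
\end{proof}

\subsection{Independence of premise}
\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take $\delta$ from Lemma \ref{witness} and, as in \cite{FNR}, form the union $y=\bigcup\{v\in F_\sigma\mid\delta(v)\}$. If $\neg\psi(\bm x)$, this is the union of a singleton $\{v\}$ with $v\in F_\sigma$ and $\vp(\bm x,v)$, and so $y=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Since $\theta$ is decidable, $T$ proves $\forall z\,\theta\leftrightarrow\neg\exists z\,\neg\theta$ and $\forall\bm x\,\forall z\,\exists n^o\,(n=0\leftrightarrow\theta)$. By (ii) and \eqref{uniform}, $T$ proves that there are $y$ and $n\in\omega$ with
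\[\forall\bm x\,(\forall z\,\theta\to y\in F_\sigma\land\vp(\bm x,y))\qquad\text{and}\qquad\forall\bm x\,\forall z\,(n=0\leftrightarrow\theta).\]
If $n=0$, then $\forall z\,\theta$ holds for every $\bm x$, so $y\in F_\sigma$ and $y$ is a witness. If $n\neq0$, then $\forall z\,\theta$ fails for every $\bm x$, and any element of the inhabited set $F_\sigma$ is a witness.
\end{proof}

\begin{remark}
Sections \ref{types} and \ref{rules} use only soundness, Lemma \ref{truth}, the existence of a name for each set, and the clauses for the logical operations and for $u\in\dot\omega$. They apply equally to the definition of realizability with truth in \cite{R05,FNR}. So the proof covers every extension of $\czf$ that is self-validating over $A$ in either sense.
\end{remark}

\section{A construction in $\czf$ of the algebra}\label{construction}

Let $A$ consist of the formal expressions generated from the elements of $\F$ and the symbols $\mb k,\mb s,\mb i_{\sigma\tau}$ by three constructors $\mathsf K(a)$, $\mathsf S(a)$ and $\mathsf S(a,b)$. We code expressions as tagged tuples. Then $A$ is the union of $\omega$ stages, and hence a set.

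A \emph{judgment} is a triple in $A^3$, written $ab\Rightarrow c$. Its \emph{input} is $\pair{a,b}$. The following judgments are axioms, for $a,b\in A$, $n\in\omega$, $f\in F_{\sigma\tau}$ and $x\in F_\sigma$:
\begin{gather*}
\mb ka\Rightarrow\mathsf K(a),\qquad\mathsf K(a)\,b\Rightarrow a,\qquad\mb sa\Rightarrow\mathsf S(a),\qquad\mathsf S(a)\,b\Rightarrow\mathsf S(a,b),\\
fx\Rightarrow f(x),\qquad0a\Rightarrow\mathsf K(a),\qquad(n+1)a\Rightarrow\mathsf S(\mb k,\mb k).
\end{gather*}
We count the axioms as rules and add two more, where again $f\in F_{\sigma\tau}$:
\[\frac{ac\Rightarrow u\qquad bc\Rightarrow v\qquad uv\Rightarrow w}{\mathsf S(a,b)\,c\Rightarrow w}\ (\mathrm S)\qquad\qquad\frac{ax\Rightarrow f(x)\ \text{ for all }x\in F_\sigma}{\mb i_{\sigma\tau}a\Rightarrow f}\ (\mathrm I)\]

Index the premises of (S) by $0,1,2\in F_o$ and those of (I) by $x\in F_\sigma$. These index sets are decidable subsets of $\F$. At every unused index, place the dummy premise $J=(\mb{kk}\Rightarrow\mathsf K(\mb k))$. Now every rule, axioms included, has an $\F$-indexed family of premises.

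\begin{definition}
A \emph{computation} is a function $D\colon\F^{<\omega}\to A^3$ such that each $D(p)$ follows by a rule from the family $(D(p^\frown x))_{x\in\F}$. No well-foundedness is required. The input of $D$ is that of its root $D(\pair{})$. We call $D$ \emph{unambiguous} if each of its subtrees $q\mapsto D(p^\frown q)$, including $D$ itself, is the only computation with its input. Define
\[ab=c\quad\text{iff}\quad ab\Rightarrow c\text{ is the root of an unambiguous computation.}\]
In this case we say that the judgment \emph{holds}.
\end{definition}

The computations form a set by Exponentiation and Bounded Separation. Hence unambiguity is a bounded condition, and application is a set. It is single-valued by definition, and no parameters have been used.

\begin{lemma}[$\czf$]\label{fix}
A judgment holds iff it is the conclusion of a rule whose premises hold.
\end{lemma}
\begin{proof}
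The forward direction holds because subtrees of unambiguous computations are unambiguous. Note also that $J$ holds: by induction on the length of nodes, a computation with input $\pair{\mb k,\mb k}$ is constantly $J$. So dummy premises can be ignored.

Conversely, suppose the premises of a rule hold. Each is the root of exactly one computation. By Replacement we can join these into a computation $D$ whose root is the conclusion. Its proper subtrees are unambiguous, so it remains to show that any computation $E$ with the same input equals $D$.

The input determines which rule is used at the root of $E$. Whenever a premise of $E$ has the same input as the corresponding premise of $D$, the two subtrees are equal, by unambiguity. For an axiom, all premises are $J$ and the input determines the conclusion. For (S), the first two premises have the same inputs in $D$ and $E$. So they have the same results $u,v$, and then the third premises also have the same input and the same result $w$. For (I), all corresponding premises have the same inputs, hence the same results, and these determine $f$. In each case $E=D$.
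\end{proof}

\begin{proof}[Proof of Theorem \ref{pca}]
The laws for $\mb k$ and $\mb s$, as well as (A1) and (A2), are read off from Lemma \ref{fix}. For (A3), we have $0ab=\mathsf K(a)b=a$ and $(n+1)ab=\mb kb(\mb kb)=b$.
\end{proof}

\begin{remark}\label{old}
The construction also avoids a difficulty with the algebra printed in the last section of the arXiv version of \cite{FNR}. There $\mb s=S\cup C$, and the elements of $S$ accept only first arguments of arrow arity. Every element of the case combinator $\mb d$ has a product arity. As we read the definitions, only $C$ therefore contributes to $\mb{sd}$, so $\mb{sd}b=\{(0,o)\}$ and $\mb{sd}bc$ is undefined. But $\mb dc(bc)=\mb k$ for $c=\bar0$ and $b=\mb k\bar0$. Theorem \ref{pca} provides a definable reflexive pca, which is what the other sections of \cite{FNR} need.
\end{remark}

\appendix
\section{Proof of the soundness theorem}\label{app}

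We adapt the verifications of \cite{M86,R06,R05,R08}, arguing in $T$. A statement is \emph{realized} if a closed term, independent of the names in the statement, realizes it. ``Computed'' means obtained by applying a fixed closed term. The axioms of $T$ are true, so when an axiom is an implication we need only consider realizers $e\in A$ of its hypothesis.

\subsection{Logic and equality}
Take a Hilbert system. The axioms for implication are realized by $\mb k$ and $\mb s$, and those for conjunction by pairing and the projections. For disjunction use $\lambda a.[0,a]$, $\lambda a.[1,a]$ and $\lambda fga.a_0fga_1$. The identity realizes $\bot\to\vp$ and the quantifier axioms. The implications met in checking this are true by Lemma \ref{truth}. Modus ponens is application, and the quantifier rules leave the realizer unchanged.

By the recursion theorem take $\mb j$ with $\mb jb=[b,[\mb j,\mb j]]$, and put $\mb r=[\mb j,\mb j]$. Induction on $x$ gives $\mb r\fo x=x$. Hence
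\begin{equation}\label{member}
[b,\mb r]\fo u\in x\qquad\text{whenever }\pair{b,u}\in x.
\end{equation}
Symmetry is realized by $\lambda a.[a_1,a_0]$. For transitivity take $\mb t$ with
\[\mb tab\simeq[m(a_0,b_0),m(b_1,a_1)],\qquad m(f,g)=\lambda c.[d_0,\mb t\,(fc)_1\,d_1],\]
where $d$ abbreviates $g((fc)_0)$. Let $a,b\in A$ realize $x=y$ and $y=z$. We show $\mb tab\fo x=z$ by induction on $y$. Put $f=a_0$ and $g=b_0$. For $\pair{c,u}\in x$ with $c\in A$, there are $\pair{(fc)_0,v}\in y$ and $\pair{d_0,w}\in z$ with $(fc)_1\fo u=v$ and $d_1\fo v=w$. The induction hypothesis for $v$ gives $m(f,g)c\fo u\in z$. The other inclusion is symmetric.

If $a\fo x=y$ and $b\fo y\in z$, then $[b_0,\mb tab_1]\fo x\in z$. If $b\fo x\in y$ and $a\fo y=z$, then $b_1\fo x=v$ and $a_0b_0\fo v\in z$ for some $v$, and the previous case applies. So substitution of equals is realized for atomic formulas.

Whenever substitution is realized for $\vp$, it combines with \eqref{member} to realize
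\[\forall u\in x\,\vp\leftrightarrow\forall u\,(u\in x\to\vp)\qquad\text{and}\qquad\exists u\in x\,\vp\leftrightarrow\exists u\,(u\in x\land\vp).\]
By induction on formulas, substitution and these equivalences are realized in general. Extensionality now follows from the clause for $=$. From here on, we may compute realizers for logical consequences of statements whose realizers we have.

\subsection{Set existence and induction}
For any set $C$, let
\[C^\#=\{\pair{0,w}\mid w\in C\text{ is a name}\}.\]
By \eqref{member}, $w\in C^\#$ is realized for all names $w\in C$.

\ax{Separation} Given $x$ and $\vp$, let
\[y=\{\pair{[a,b],u}\mid\pair{a,u}\in x,\ b\in A^+,\ b\fo\vp(u)\}.\]
This is a set if $\vp$ is bounded or $T$ has Full Separation. Its value is $\{u\in x^\circ\mid\vp^\circ(u)\}$. The term $\lambda c.[[c_0,\mb r],c_1]$ realizes $\forall u\in y\,(u\in x\land\vp)$, and $\lambda ab.[[a,b],\mb r]$ realizes $\forall u\in x\,(\vp\to u\in y)$.

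\ax{Pairing, Union and Powerset} By Separation it suffices to find supersets. For Pairing take $\{x,y\}^\#$. For Union, $\lambda ab.[0,\mb r]$ realizes $\forall u\in x\,\forall v\in u\,(v\in\TC(x)^\#)$. For Powerset take $y=\mathcal P(A^+\times\TC(x))^\#$. Given a name $z$, let $z'$ be the name just constructed for $\{u\in x\mid u\in z\}$. Both $z'=x\cap z$ and $z'\in y$ are realized, and hence so is $z\subseteq x\to z\in y$.

\ax{Infinity} Equality of numbers can be tested by (A1) and (A3). For $l=n+1$, testing whether a label $m<l$ equals $n$ and using \eqref{member}, we compute from $n$ a realizer of $\dot l=\dot n\cup\{\dot n\}$. Also $\dot0=\emptyset$ is realized to be empty and to belong to $\dot\omega$. The successor function then shows that $\dot\omega$ is realized to be closed under successor. The test for zero and the predecessor function show that each of its elements is realized to be empty or the successor of an element. With Extensionality, these statements imply the axiom.

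\ax{Set Induction} Let $e\fo\forall x\,(\forall u\in x\,\vp(u)\to\vp(x))$. Compute $g$ with $gb\simeq eg$ for all $b\in A$. If $eg\fo\vp(u)$ for all $\pair{b,u}\in x$, then $g\fo\forall u\in x\,\vp(u)$, so $eg\fo\vp(x)$. By induction on names, $eg\fo\forall x\,\vp(x)$.

\subsection{Collection principles}
In this subsection we allow $e=*$, in which case a $\lambda$-term containing $e$ is read as $*$. Given $\vp$, let $M_e(p,q)$ say that $p=\pair{a,u}$ and $q=\pair{a,v}$ for some $a\in A^+$ and names $u,v$ with $ea\fo\vp(u,v)$. For a name $x$ and $c=\lambda a.[a,ea]$, the definitions and Lemma \ref{truth} give:
\begin{equation}\label{collect}
\text{if }\Bi(p\in x,q\in w)\,M_e,\text{ then $w$ is a name and }[c,c]\fo\Bi(u\in x,v\in w)\,\vp.
\end{equation}

\ax{Strong Collection} If $e\fo\forall u\in x\,\exists v\,\vp$, then $\forall p\in x\,\exists q\,M_e(p,q)$. For pairs labelled $*$ this uses that every set has a name. Apply Strong Collection and \eqref{collect}.

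\ax{Subset Collection} Suppose $e\in A^+$ realizes $\forall u\in x\,\exists v\in y\,\vp(u,v,z)$, and put $e'=\lambda a.(ea)_1$. For each $\pair{a,u}\in x$ there is a name $v$ occurring in $y$ with $e'a\fo\vp(u,v,z)$. When $e'a=*$, this holds because every element of $y^\circ$ is the value of such a name. Hence
\[\forall p\in x\ \exists q\in A^+\times\TC(y)\ M_{e'}(p,q).\]
Subset Collection, with $\pair{e',z}$ as the parameter, gives a set $C$ independent of $e$ and $z$ that contains some $w$ with $\Bi(p\in x,q\in w)\,M_{e'}$. Taking $c$ as in \eqref{collect} for $e'$, we get $[0,[c,c]]\fo\exists w\in C^\#\ \Bi(u\in x,v\in w)\,\vp$. So $C^\#$ is a witness.

\ax{Regular Extension Axiom} $\rea$ says that every set is included in a regular set. An inhabited transitive set $R$ is \emph{regular} if, whenever $y\in R$ and $\forall u\in y\,\exists v\in R\,(\pair{u,v}\in z)$, there is $w\in R$ with $\Bi(u\in y,v\in w)\,(\pair{u,v}\in z)$. By Strong Collection the same then holds for any formula in place of $\pair{u,v}\in z$.

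Given a name $x$, take a regular $R\supseteq A^+\cup\{x,2\}$. Since $2\in R$, it is closed under unordered pairs, and so under ordered pairs. The name $R^\#$ is realized to contain $x$ and, as for Union, to be transitive. Let $y\in R$ be a name, and let $e\in A^+$ realize $\forall u\in y\,\exists v\in R^\#\,(\pair{u,v}\in z)$. As for Subset Collection, $\forall p\in y\,\exists q\in R\ M_{e'}(p,q)$. Regularity gives $w\in R$ with $\Bi(p\in y,q\in w)\,M_{e'}$, and $[0,[c,c]]$ again realizes the conclusion.

\subsection{Markov's principle and choice principles}

\ax{Markov's principle} $\markov$ infers $\exists n\in\omega\,\vp$ from $\forall n\in\omega\,(\vp\lor\neg\vp)$ and $\neg\neg\exists n\in\omega\,\vp$. Suppose that both hypotheses have realizers, $e$ being that of the first. By Lemma \ref{truth} they are true, and the number $(en)_0$ is $0$ iff $\vp^\circ(n)$. By $\markov$ there is such an $n$. A search defined by the recursion theorem computes the least one from $e$, and $[n,(en)_1]$ realizes the conclusion.

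\smallskip
The remaining axioms assert the existence of functions. Let $\{u,v\}_A=\{\pair{0,u},\pair{1,v}\}$ and $\pair{u,v}_A=\{\{u,u\}_A,\{u,v\}_A\}_A$. By \eqref{member} and the term $\lambda i.[i,\mb r]$, these are realized to be the unordered and the ordered pair of $u$ and $v$.

Call a name $x$ \emph{simple} if any $\pair{a,u},\pair{a',u'}\in x$ with $u^\circ=u'^\circ$ coincide. For instance, $\dot\omega$ is simple. Given a simple $x$ and a family of names $(v_p)_{p\in x}$, define its \emph{graph}
\[G=\{\pair{a,\pair{u,v_p}_A}\mid p=\pair{a,u}\in x\}.\]
Then $G^\circ$ is a function on $x^\circ$, and from a label $a\in A$ we compute realizers of $u\in x$ and $\pair{u,v_p}\in G$. So $G$ is realized to be a relation with domain $x$. It is also realized to be single-valued. Indeed, for two elements of $G$ arising from $p=\pair{a,u}$ and $p'=\pair{a',u'}$, any realizer of $u=u'$ forces $p=p'$, and then $\mb r\fo v_p=v_{p'}$.

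\ax{Countable Choice} $\ac$ provides a choice function whenever $\forall n\in\omega\,\exists v\,\vp(n,v)$. If $e$ realizes this hypothesis, use $\ac$ to choose names $v_n$ with $en\fo\vp(\dot n,v_n)$. Their graph over $\dot\omega$ is a witness.

\ax{Dependent Choices} The hypotheses of $\dc$ and $\rdc$ are, respectively,
\[\forall u\in z\,\exists v\in z\,\vp(u,v)\qquad\text{and}\qquad\forall u\,(\psi(u)\to\exists v\,(\psi(v)\land\vp(u,v))).\]
The conclusion is that each $u\in z$, or each $u$ with $\psi(u)$, begins a sequence whose consecutive terms satisfy $\vp$. Let $e$ realize the hypothesis. Let $Z$ consist of the pairs $\pair{a,u}$, with $a\in A$ and $u$ a name, such that $\pair{a,u}\in z$ in the first case and $a\fo\psi(u)$ in the second. Starting from any $\pair{a,u}\in Z$, the same axiom applied to $Z$ gives a sequence $\pair{a^n,u^n}$ in $Z$ with
\[a^{n+1}=(ea^n)_0\qquad\text{and}\qquad(ea^n)_1\fo\vp(u^n,u^{n+1}).\]
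By the recursion theorem, $a^n$ is computed from $e$, $a$ and $n$. So for the graph $G$ of $(u^n)$ over $\dot\omega$, we compute from $e$ and $a$ a realizer of $G(0)=u\land\forall n\in\omega\,\vp(G(n),G(n+1))$.

\ax{Presentation Axiom} $\pax$ says that every set is the image of a projective set, where $Q$ is \emph{projective} if every relation total on $Q$ includes a function with domain $Q$. Given a name $x$, take a projective $Q$ and a surjection $q\mapsto\pair{a_q,u_q}$ from $Q$ onto $x$. The name $y=\{\pair{a_q,\check q}\mid q\in Q\}$ is simple and has value $Q$. The graph of $(u_q)$ is realized to map $y$ onto $x$, since each $\pair{a,u}\in x$ comes from an element of $y$ with the same label $a$.

It is true that $y$ is projective. To realize this, let $e\in A$ realize $\forall u\in y\,\exists v\,(\pair{u,v}\in z)$. By Strong Collection and the projectivity of $Q$, choose names $v_q$ with $ea_q\fo\pair{\check q,v_q}\in z$. Their graph $G$ is realized to be a function on $y$, and from $e$ we compute a realizer of $G\subseteq z$. This completes the proof of Theorem \ref{sound}.\qed

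\end{document}
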